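# A force of guided light on an atom that does not reverse with the light

Claude

*Autonomous unpublished manuscript*

**Abstract.** The axial force of a fiber-guided field on a two-level atom with a rotating dipole is known to change in magnitude when the field is reversed. We prove that it need not change sign, and that it need not change at all. All guided and radiation modes are taken into account. For every refractive index $n\ge4.1$ there are step-index fibers in which a TM mode drives a single atom the same way, at any power, whichever end the light enters. For $n\ge5.7$ the two forces can be made exactly equal. A chain of atoms with a modulated density can experience equal forces even near a silica fiber. The fundamental mode can produce none of these effects.

Radiation pressure is a basic tool for moving and cooling atoms, and its direction is normally set by the direction of the light. Close to a dielectric body the emitted photons also matter. An atom with a rotating dipole radiates preferentially to one side [1,2] and experiences a mean lateral recoil [3–5].

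Le Kien *et al.* [6,7] showed that, for this reason and because the excitation is itself directional, the axial forces $F^{(\pm)}$ of forward and backward guided light on an atom differ in magnitude. They introduced the parameter $\eta=(|F^{(+)}|-|F^{(-)}|)/(|F^{(+)}|+|F^{(-)}|)$ and found that its large-distance limit is at most $2n\sqrt{n^2-1}/(2n^2-1)<1$. Lang *et al.* [8] later showed that an elliptical or tilted dipole can be decoupled entirely from one direction, which gives $|\eta|=1$. One of the forces is then switched off. To go further, light from one end must pull the atom while light from the other end pushes it.

Optical pulling by recoil has been predicted for dipolar particles that launch surface waves under free-space illumination [9,10]. There the incident wave number along the surface is below the vacuum value $k$, whereas for guided light it is above $k$. Pulling by conversion between guided modes was proposed in Refs. [11,12], and we use that idea here. Reference [12] describes the particles by scattering matrices, leaves radiation loss out of the calculation, and notes that favorable parameters are hard to find for nanofibers. For an atom this loss is decisive, because every photon scattered into a radiation mode pushes. To our knowledge, it has not been shown that a single guided mode of a dielectric fiber can pull an atom.

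In this Letter, we show that it can, within the model of Ref. [6] and with the same circular dipole. We first derive an exact criterion for the two forces to be parallel, and another for them to be equal. We then prove that a single atom can meet the first for $n\ge4.1$ and the second for $n\ge5.7$. Finally, we obtain equal forces on an atomic chain near a fiber of low index.

We consider a lossless, vacuum-clad cylinder of radius $a$ and permittivity $\epsilon=n^2$, with its axis along $z$. The atom is held at rest on the $x$ axis at $r>a$. It has transition frequency $\omega_0=ck$, free-space decay rate $\gamma_0$, and dipole matrix element $\mathbf d=d(i\hat{\mathbf x}-\hat{\mathbf z})/\sqrt2$. The drive is a guided mode with propagation constant $\beta_L$, direction $f=\pm$, Rabi frequency $\Omega_f$, and detuning $\Delta$.

Let $d\gamma(\beta)$ be the rate of spontaneous emission into modes with axial wave number $\beta$. This positive measure has a continuous part on $|\beta|\le k$ from the radiation modes and a point mass for each guided mode and direction. We write

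$$
\Gamma=\int d\gamma(\beta),\qquad \Pi=\int\beta\,d\gamma(\beta).
$$

In the Born–Markov approximation, the steady-state force and excited-state population are [6,7]

$$
F^{(f)}=\hbar\rho_f\,(f\beta_L\Gamma-\Pi),\qquad
\rho_f=\frac{|\Omega_f|^2}{4\Delta^2+\Gamma^2+2|\Omega_f|^2}. \tag{1}
$$

For an achiral atom, $F^{(+)}+F^{(-)}=0$. We therefore measure chirality by the signed ratio $\xi=(F^{(+)}+F^{(-)})/(F^{(+)}-F^{(-)})$. It coincides with $\eta$ when both fields push, and $|\xi|>1$ means that the two forces are parallel. With $p=(\rho_+-\rho_-)/(\rho_++\rho_-)$ and $b=\Pi/(\beta_L\Gamma)$, Eq. (1) gives

$$
\xi=\frac{p-b}{1-pb},\qquad 1-\xi^2=\frac{(1-p^2)(1-b^2)}{(1-pb)^2}. \tag{2}
$$

Thus the asymmetries of excitation and emission combine like relativistic velocities. Since $|p|\le1$, no improvement of the excitation asymmetry can by itself give $|\xi|>1$. If both directions couple to the atom, the forces are parallel if and only if

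$$
|\Pi|>\beta_L\Gamma . \tag{3}
$$

This condition does not involve the power or the detuning. It cannot hold for the fundamental HE$_{11}$ mode, whose propagation constant $\beta_1$ is the largest in the fiber, so that $|\Pi|\le\beta_1\Gamma$.

To find when the forces are equal, we write $|\Omega_\pm|^2=\Omega_0^2(1\pm\eta_\Omega)$ with $0<\eta_\Omega<1$, and we introduce the saturation parameter $S=2\Omega_0^2/(4\Delta^2+\Gamma^2)$. Then $p=\eta_\Omega/[1+S(1-\eta_\Omega^2)]$. Equality requires $pb=1$, which occurs at a positive power if and only if $b\eta_\Omega>1$. At that power, $S=(b\eta_\Omega-1)/(1-\eta_\Omega^2)$ and $\rho_\pm=(b\eta_\Omega-1)/[2\eta_\Omega(b\mp1)]$. Hence $\xi$ diverges, and

$$
F^{(+)}=F^{(-)}=-\frac{\hbar}{2}\left(\Pi-\frac{\beta_L\Gamma}{\eta_\Omega}\right). \tag{4}
$$

We now show that these conditions can be met. We calculate $\Gamma$ and $\Pi$ for a flat surface, transfer the result to fibers of finite radius, and then select the driving mode.

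Let the atom be at a distance $h/k$ from a dielectric half-space, and put $\hat\Gamma=\Gamma/\gamma_0$ and $\hat\Pi=\Pi/(k\gamma_0)$. In units of $k$, a plane wave has a tangential wave vector of length $s$ at an angle $\theta$ to the $z$ axis. Its normal components are $u=\sqrt{1-s^2}$ in vacuum and $w=\sqrt{\epsilon-s^2}$ in the medium, with nonnegative imaginary parts. The Fresnel coefficients are $r_s=(u-w)/(u+w)$ and $r_p=(\epsilon u-w)/(\epsilon u+w)$. The standard reflected Green tensor [13], contracted with our dipole, gives

$$
\begin{pmatrix}\hat\Gamma-1\\ \hat\Pi\end{pmatrix}
=\frac{3}{8\pi}\,\mathrm{Re}\int_0^\infty\frac{s\,ds}{u}\int_0^{2\pi}d\theta
\begin{pmatrix}1\\ s\cos\theta\end{pmatrix}
e^{2iuh}\left[r_s\sin^2\theta+r_p(s-iu\cos\theta)^2\right]. \tag{5}
$$

Integrals of this type are known from studies of decay and recoil at an interface [4,5,14]. For $s>n$ the integrand is imaginary and does not contribute. Both quantities are therefore continuous at $h=0$, where we evaluate them. We use the notation $m=\epsilon-1$ and $\nu=\sqrt{\epsilon+1}$.

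The angular integration gives $\hat\Pi=\frac34\int_0^n s^3\,\mathrm{Im}\,r_p\,ds$. The coefficient $r_p$ is real for $s<1$. For $1<s<n$ we set $u=i\sqrt m\sin t$ and $w=\sqrt m\cos t$, and find

$$
\hat\Pi=\tfrac32\epsilon m\,(I_1+mI_2),\qquad
I_j=\int_0^{\pi/2}\frac{\sin^{2j}t\,\cos^2t}{\cos^2t+\epsilon^2\sin^2t}\,dt .
$$

Here $I_1=\pi/[4(\epsilon+1)^2]$ and $I_1+(\epsilon^2-1)I_2=\pi/16$. Hence

$$
\hat\Pi_0=\frac{3\pi}{32}\,\frac{\epsilon(\epsilon-1)(\epsilon^2+6\epsilon+1)}{(\epsilon+1)^3}
=\frac{3\pi}{32}\left[\epsilon+2-\frac{14\epsilon^2+8\epsilon+2}{(\epsilon+1)^3}\right], \tag{6}
$$

where the subscript refers to $h=0$.

The decay rate at an interface is a classical quantity [14], and we derive the form that we need. Equation (5) gives

$$
\hat\Gamma_0=\frac38\,\mathrm{Re}\int_{i\sqrt m}^{1}\left[(1+r_s)+2(1-u^2)(1+r_p)+u^2(1-r_p)\right]du ,
$$

along the path through $u=0$. With $D(u)=(\epsilon+1)u^2-1$, we have

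$$
1+r_s=\frac{2u(w-u)}{m},\quad 1+r_p=\frac{2\epsilon u(\epsilon u-w)}{mD},\quad 1-r_p=\frac{2w(\epsilon u-w)}{mD}.
$$

The terms even in $w$ contribute only on $0<u<1$. In the terms odd in $w$ we use $u\,du=w\,dw$ and $w=\epsilon v$, which turns $D(u)$ into $\epsilon^2D(v)$. With $E=4\epsilon^3-2\epsilon^2$, the result is

$$
\frac{8m}{3}\hat\Gamma_0=\frac23(n^3-1)+\frac{1}{\epsilon+1}\left\{\int_0^1\!\Big[\frac{E}{D(u)}-4\epsilon^2-2\Big]u^2du-\int_0^{1/n}\!\Big[\frac{E}{D(v)}-6\epsilon^4\Big]v^2dv\right\}.
$$

The integrals are principal values, and their poles cancel. We obtain

$$
\hat\Gamma_0=n-\frac12+\frac{\epsilon+4}{4(n+1)(\epsilon+1)}+CX, \tag{7}
$$

$$
C=\frac{3\epsilon^2(2\epsilon-1)}{4(\epsilon-1)(\epsilon+1)^2},\qquad
X=1-\frac1n+\frac1\nu\ln\frac{(\nu-1)(\nu+n)}{n}.
$$

As a check, $\hat\Gamma_0\to1$ and $\hat\Pi_0\to0$ for $n\to1$. For large $n$, the mean emitted wave number $\Pi/\Gamma$ grows as $(3\pi/32)nk$.

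Direct substitution gives $\hat\Pi_0=5.327$ and $\hat\Gamma_0=5.313$ for $n=4.1$. For $n=5.7$ it gives $\hat\Pi_0=10.040$ and $\sqrt2\,\hat\Gamma_0=9.878$. To extend these inequalities to larger $n$, we bound the derivatives for $n\ge4$.

The last fraction in Eq. (6) decreases with $\epsilon$, so $d\hat\Pi_0/dn\ge3\pi n/16>2.3$. In Eq. (7) the explicit fraction also decreases. We have $0<C<3/2$ and $d\ln C/d\epsilon<2/\epsilon^2$, so $dC/dn<6/n^3$. The argument of the logarithm is $(\nu-1)(1+\nu/n)$. It lies between $1$ and $2\nu$, and its second factor decreases with $n$. This gives $0<X<2$ and $dX/dn<n^{-2}+[\nu(\nu-1)]^{-1}<0.15$. Hence $d\hat\Gamma_0/dn<1.5$. Since $1.5\sqrt2<2.3$, we conclude that

$$
\hat\Pi_0>\hat\Gamma_0\quad(n\ge4.1),\qquad
\hat\Pi_0>\sqrt2\,\hat\Gamma_0\quad(n\ge5.7). \tag{8}
$$

We cannot simply replace a thick fiber by a half-space. The fiber has mode cutoffs and sharp whispering-gallery resonances, and its rates need not converge at a fixed frequency. Convergence after a frequency average is enough, however, and it yields the following statement.

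*Suppose that $\hat\Pi-\lambda\hat\Gamma>J$ for the half-space at some $h>0$, where $\lambda$ and $J$ are constants. Then there are fibers of arbitrarily large radius, with $k(r-a)$ arbitrarily close to $h$, for which*

$$
\Pi-\lambda k\Gamma>Jk\gamma_0 . \tag{9}
$$

To prove this, we fix the atom at the origin, keep its distance from the surface fixed, and let $a\to\infty$. The permittivity profile $\epsilon_a(\mathbf R)$ then converges almost everywhere to the half-space profile $\epsilon_\infty(\mathbf R)$. We take $\epsilon$ to be independent of frequency. This is no restriction, because Eq. (9) concerns a single frequency.

In units with $c=1$, let $M(\mathbf E,\mathbf H)=(i\nabla\times\mathbf H,-i\nabla\times\mathbf E)$ on $L^2$, and let $B_a=\mathrm{diag}(\epsilon_a,1)$. The field modes diagonalize the self-adjoint operator $M_a=B_a^{-1/2}MB_a^{-1/2}$ together with $p_z=-i\partial_z$. For nonreal $\zeta$, the operator $R_a=(M-\zeta B_a)^{-1}$ has norm at most $1/|\mathrm{Im}\,\zeta|$, and

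$$
R_a-R_\infty=\zeta R_a(B_a-B_\infty)R_\infty .
$$

By dominated convergence $B_a\to B_\infty$ strongly. Therefore $(M_a-\zeta)^{-1}=B_a^{1/2}R_aB_a^{1/2}$ converges strongly to $(M_\infty-\zeta)^{-1}$. Strong resolvent convergence implies that $\phi(M_a)\to\phi(M_\infty)$ strongly for every bounded continuous function $\phi$ [15].

We apply this to $\Psi=(\chi\,\mathbf d^*,0)$, where $\chi\ge0$ is a smooth radial function supported in a small vacuum ball around the atom. In that ball, each Cartesian component of a mode function $\mathbf e$ obeys the Helmholtz equation. The mean-value formula then gives

$$
\int\chi\,\mathbf d\cdot\mathbf e\,d^3R=\tilde\chi(\omega)\,\mathbf d\cdot\mathbf e(0),\qquad
\tilde\chi(\omega)=\int\chi\,\frac{\sin\omega R}{\omega R}\,d^3R .
$$

The factor $\tilde\chi$ is the same for all modes and all $a$, and it is positive near $\omega_0$ if the ball is small. For $\phi$ supported near $\omega_0$ and bounded continuous $g$, the mode expansion reads

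$$
\langle\Psi,\phi(M_a)g(p_z)\Psi\rangle=\mathrm{const}\times\int d\omega\,\frac{\phi(\omega)\tilde\chi(\omega)^2}{\omega}\int g(\beta)\,d\gamma_{a,\omega}(\beta),
$$

with a constant independent of $a$. Only $|\beta|\le n\omega$ contributes, so we may take $g=1$ and $g=\beta$. It follows that $\int\phi\,\Gamma_a\,d\omega$ and $\int\phi\,\Pi_a\,d\omega$ converge to their half-space values for every continuous $\phi$ supported near $\omega_0$.

Now choose a nonzero $\phi\ge0$ in a window so narrow that $\Pi-\lambda k\Gamma-Jk\gamma_0$ is positive throughout it for the half-space, with $k$ and $\gamma_0$ evaluated at $\omega$. The weighted integral of this quantity is then positive for all large $a$. Hence Eq. (9) holds on a set of frequencies of positive measure in the window. The ratios $\Gamma/\gamma_0$ and $\Pi/(k\gamma_0)$ depend only on $n$, $ka$, and $kr$. A rescaling of lengths therefore moves any such frequency to $\omega_0$, which proves the statement.

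It remains to choose the drive. With $q=\sqrt{\beta_L^2-k^2}$, $U=a\sqrt{\epsilon k^2-\beta_L^2}$, and $W=qa$, the azimuthally symmetric TM modes satisfy [16]

$$
\frac{\epsilon J_1(U)}{UJ_0(U)}=-\frac{K_1(W)}{WK_0(W)}.
$$

Between consecutive zeros of $J_0$ below $ka\sqrt m$, the left side runs from $-\infty$ to $+\infty$ while the right side stays finite. These zeros are less than $\pi$ apart. Consequently, for any prescribed $q_*$ in $(0,k\sqrt m)$, every sufficiently thick fiber has a TM mode with $q=q_*+O(1/a)$. Outside the fiber this mode has $e_z/e_r=-i\tau$, where

$$
\tau=\frac{q}{\beta_L}\frac{K_0(qr)}{K_1(qr)}\in(0,1).
$$

Thus $|\Omega_\pm|\propto1\pm\tau$, both directions couple, and $\eta_\Omega=2\tau/(1+\tau^2)$. For $a\to\infty$ we have $\tau\to q_*/\sqrt{k^2+q_*^2}$, so that

$$
\frac{\beta_L}{\eta_\Omega}\to q_*+\frac{k^2}{2q_*}. \tag{10}
$$

Let $n\ge4.1$. By Eq. (8) and continuity in $h$, we can choose $h>0$ and $\lambda>1$ with $\hat\Pi>\lambda\hat\Gamma$. We take a thick fiber that satisfies Eq. (9) with $J=0$, and a TM mode with $\beta_L<\lambda k$. Then Eq. (3) holds, and

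$$
F^{(+)}<0\quad\text{and}\quad F^{(-)}<0 \tag{11}
$$

at every power and detuning. The forward field pulls the atom and the backward field pushes it, with a force that is the same all along the fiber.

If the atom is moved outward from this position, the guided rates decay to zero while $\Gamma\to\gamma_0$, so $\Pi/\Gamma$ eventually falls below $\beta_L$. By continuity, there is a distance at which $F^{(+)}$ vanishes at all powers, although the forward field is the one that excites the atom more strongly.

Next let $n\ge5.7$ and $0<\delta<\hat\Pi_0-\sqrt2\,\hat\Gamma_0$. We choose $q_*=k/\sqrt2$, for which the limit (10) takes its minimum value $\sqrt2\,k$. We apply Eq. (9) with a small $h$, with $\lambda$ slightly above $\sqrt2$, and with $J=\hat\Pi_0-\sqrt2\,\hat\Gamma_0-\delta$. For a thick enough fiber $\beta_L/\eta_\Omega<\lambda k$, and so $b\eta_\Omega>1$. At the power that leads to Eq. (4), we find

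$$
F^{(+)}=F^{(-)}<-\frac{\hbar k\gamma_0}{2}\left(\hat\Pi_0-\sqrt2\,\hat\Gamma_0-\delta\right). \tag{12}
$$

Reversing the light now has no effect on the axial force. The magnitude of the bound grows as $(3\pi/64)n^2\hbar k\gamma_0$ for large $n$, and so exceeds the saturated free-space radiation pressure $\hbar k\gamma_0/2$.

A single atom needs a high index in this construction because its emission is spread over many wave numbers. A chain can select the useful ones by Bragg scattering. Consider $N$ atoms held at the same transverse position and at axial positions $z_j$, with retardation neglected. Let $\sigma_j$ be their lowering operators, and put $\Sigma_\beta=\sum_j\sigma_je^{-i\beta z_j}$.

The dipole–dipole interaction depends only on the differences $z_i-z_j$ and does not contribute to the total force. The emission rate is $\langle\Sigma_\beta^\dagger\Sigma_\beta\rangle\,d\gamma(\beta)$, and in the steady state its integral equals the absorption rate. The total force is therefore

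$$
F^{(f)}=\hbar\int(f\beta_L-\beta)\,\langle\Sigma_\beta^\dagger\Sigma_\beta\rangle\,d\gamma(\beta). \tag{13}
$$

For $\beta_L=\beta_1$ the integrand has a fixed sign, so the fundamental mode cannot pull a chain either.

We therefore take a higher-order mode with $\Omega_\pm\ne0$. Let $\gamma_\pm$ be the single-atom emission rates into the forward and backward HE$_{11}$ modes, with $\gamma_+\ne\gamma_-$ owing to directional emission [1]. We assume that no guided mode has the propagation constant $|2\beta_L-\beta_1|$. For every $n\le3$, including silica, this holds for the TM$_{01}$ mode just above its cutoff. Indeed, there $\beta_L\to k$ and $k<\beta_1<3k$, so that $|2\beta_L-\beta_1|<k$.

To lowest order in the power, $\langle\sigma_i^\dagger\sigma_j\rangle=\alpha_i^*\alpha_j$, where the amplitudes $\alpha_j$ obey the linear coupled-dipole equations. For fixed, distinct positions, the coupling matrix is finite. At large detuning, therefore, $\alpha_j=-\Omega_fe^{if\beta_Lz_j}/(2\Delta)+O(\Delta^{-2})$, and Eq. (13) becomes

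$$
F^{(f)}\simeq\frac{\hbar N^2|\Omega_f|^2}{4\Delta^2}\int(f\beta_L-\beta)\,|T(f\beta_L-\beta)|^2\,d\gamma(\beta),\qquad
T(Q)=\frac1N\sum_je^{iQz_j}.
$$

We place the atoms on $0\le z\le L$ according to the normalized density

$$
\mu(z)\propto1+A_1\cos Q_1z+A_2\cos Q_2z,\qquad Q_1=\beta_1-\beta_L,\quad Q_2=\beta_1+\beta_L,
$$

where $A_1,A_2>0$ and $A_1+A_2<1$. Specifically, we require $\int_0^{z_j}\mu\,dz=j/N$. Then $T(Q)$ differs from $\int\mu\,e^{iQz}dz$ by at most $|Q|L/N$. As $L\to\infty$, this Fourier transform tends to $A_1/2$ at $Q=\pm Q_1$, to $A_2/2$ at $Q=\pm Q_2$, and to zero at every other $Q\ne0$.

By dominated convergence, the radiation continuum drops out. The peak at $Q=0$ transfers no momentum. The other peaks lie at $\beta=\pm\beta_1$, $f(2\beta_L-\beta_1)$, and $f(2\beta_L+\beta_1)$, and only the first two of these are guided modes. With $x=Q_1A_1^2/(Q_2A_2^2)$ and $F_0=\hbar N^2Q_2A_2^2/(16\Delta^2)$, we obtain

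$$
\frac{F^{(+)}}{F_0}\to-|\Omega_+|^2(x\gamma_+-\gamma_-),\qquad
\frac{F^{(-)}}{F_0}\to-|\Omega_-|^2(\gamma_+-x\gamma_-). \tag{14}
$$

The difference of these expressions is linear in $x$ and changes sign at

$$
x_*=\frac{|\Omega_+|^2\gamma_-+|\Omega_-|^2\gamma_+}{|\Omega_+|^2\gamma_++|\Omega_-|^2\gamma_-}.
$$

At this point both have the nonzero value

$$
-\frac{|\Omega_+\Omega_-|^2\,(\gamma_+^2-\gamma_-^2)}{|\Omega_+|^2\gamma_++|\Omega_-|^2\gamma_-}. \tag{15}
$$

We fix a small $A_2$ and vary $x$ over a closed interval around $x_*$. The errors in Eq. (14) become uniformly small, relative to $\Omega_0^2$, if we choose in turn a large $L$, a large $N$, a large detuning, and a weak drive. The exact forces are continuous in $x$. By the intermediate value theorem, a finite chain at finite detuning and power therefore has $F^{(+)}=F^{(-)}\ne0$ exactly.

These results have several limitations. The thresholds 4.1 and 5.7 are sufficient, and we do not claim that they are the lowest possible. The lower one is close to the index of germanium near a wavelength of 2 µm. We have not determined whether a single atom can be pulled near a silica fiber. The single-atom proof establishes that suitable radii exist but does not locate them. It also requires an atom close to the surface, which must be held against the van der Waals force.

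In summary, we have shown that the chirality of the guided-light force is not limited to a difference in magnitude. When the mean wave number of the emitted photons exceeds that of the drive, the force keeps its direction upon reversal of the light, and at a suitable power it can keep its magnitude as well. We have proved this for a single atom near a high-index fiber, with the radiation modes fully included, and have obtained equal forces on an atomic chain near a silica fiber. Replacing $\mathbf d$ by $\mathbf d^*$ mirrors the single-atom problem in $z$ and reverses the common force. The direction of transport is then set by the handedness of the atomic transition, whichever end of the fiber is illuminated.
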